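\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K^n_{(0),b}}
\newcommand{\m}[1]{\mathbin{\#_{#1}}}

\title[The weighted geometric mean of convex bodies]{A stochastic construction of the weighted geometric mean of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\KK$ be the family of convex bodies in $\R^n$ with the origin in their interior. We construct a weighted geometric mean $K\m tL$ on $\KK$ that is symmetric, monotone, linearly equivariant and homogeneous in each argument, commutes with polarity, and obeys the full composition law. This solves an existence problem arising from the work of V.~Milman and Rotem. It also gives an interpolation method for finite-dimensional real normed spaces whose duality and reiteration theorems are isometric. The mean is defined by an explicit formula with two Brownian motions, which polarity interchanges. We extend it to families of bodies over domains of $\R^k$, and we show that it is equivalent, with dimension-free constants, to the Lions--Peetre method with parameters $(t,2)$.
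\end{abstract}

\maketitle

\section{Introduction}

For $n\geq1$, write $\KK$ for the family of compact convex subsets of $\R^n$ having the origin as an interior point, and $\B$ for the Euclidean unit ball. Each $K\in\KK$ has a \textit{gauge} and a \textit{polar body},
\[
\|x\|_K:=\min\{\lambda\geq0:x\in\lambda K\},\qquad
K^\circ:=\{y:\langle x,y\rangle\leq1\text{ for all }x\in K\}.
\]
V.~Milman and L.~Rotem proposed to regard $K^\circ$ as the inverse of $K$, and to look for the bodies that play the roles of $\sqrt{ab}$, $a^t$ and $a^{1-t}b^t$ \cite{MR1,MR2,MR3,MR4}. Let us call a \textit{weighted geometric mean} any rule that, in every dimension, assigns a body $K\m tL\in\KK$ to $K,L\in\KK$ and $t\in[0,1]$, subject to the following conditions.
\begin{itemize}
\item[(M1)] $K\m0L=K$, $K\m tK=K$ and $K\m tL=L\m{1-t}K$.
\item[(M2)] $(aK)\m t(bL)=a^{1-t}b^t(K\m tL)$ for $a,b>0$.
\item[(M3)] If $T:\R^n\to\R^m$ is linear, $TK\subseteq K'$ and $TL\subseteq L'$, then $T(K\m tL)\subseteq K'\m tL'$.
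\item[(M4)] $(K\m tL)^\circ=K^\circ\m tL^\circ$.
\item[(M5)] $(K\m rL)\m t(K\m sL)=K\m{(1-t)r+ts}L$ for $r,s,t\in[0,1]$.
\end{itemize}
These are the counterparts of the basic laws of the geometric mean of positive-definite matrices. Condition (M3) includes monotonicity and $GL(n)$-equivariance, and we refer to (M5) as the \textit{composition law}. The problem we address is:
\begin{center}
\textit{Does there exist a weighted geometric mean of convex bodies?}
\end{center}

For $t=\frac12$, Milman and Rotem \cite{MR1} obtained a mean $g$ commuting with polarity by iterating the arithmetic and harmonic means, a procedure related to Asplund's averaging of norms \cite{As}. An example of Magazinov, in the appendix of \cite{MR1}, shows that $g$ fails (M2). Rotem \cite{Ro} repaired this using Banach limits. Powers and weighted means were then constructed in \cite{MR2,MR3,MR4}. To the best of our knowledge, these works reach the composition law only in one-sided forms, such as $(K^s)^t=K^{st}$, and the compatibility of (M1)--(M5) has remained open, even for origin-symmetric bodies.

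The same problem arises in interpolation theory. For symmetric bodies, (M2) and (M3) describe an exact interpolation method of exponent $t$, while (M4) and (M5) are the duality and reiteration theorems with equality of norms. Over the complex scalars, Calder\'on's method \cite{Ca} has all these properties, and it extends to families of spaces \cite{CCRSW} (see \cite{CS} for domains of higher dimension). Its version for real norms in \cite{BCKR} still depends on a complex structure. The real method of Lions and Peetre satisfies duality and reiteration up to constants \cite[Chapter 3]{BL}. Finally, the self-dual equation
\begin{equation}\label{eq:pde}
\partial_t^2F=\tfrac12\big\langle(\nabla_x^2F)^{-1}\nabla_x\partial_tF,\nabla_x\partial_tF\big\rangle
\end{equation}
has been considered as a real substitute for complex interpolation by Cordero-Erausquin and Klartag \cite{CK}, following Semmes \cite{Se}. We are not aware of a construction of a mean satisfying (M1)--(M5) from it.

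Our construction resembles the device used by Higueras-Monta\~no and Jonard-P\'erez \cite[Section 4]{HJ} to determine the topological type of the polar involution. From an operation $\psi$ on convex sets they pass to
\[
A\longmapsto g\big(\psi(A),\psi(A^\circ)^\circ\big).
\]
Here $\psi$ and its polar conjugate occupy interchangeable positions, so the new operation commutes with polarity. A single symmetrization of this kind gives no control over (M5). We symmetrize at every instant of a random motion of the parameter $t$. The motion is the sum of two independent Brownian motions $W$ and $W'$. We take an arithmetic average of bodies over the increments of $W$, and the polar conjugate average over those of $W'$ (see Remark~\ref{rem:idea}).

Explicitly, let $A$ be the random body that equals $K$ if $t+W+W'$ leaves $(0,1)$ at $0$, and equals $L$ if it leaves at $1$. We set
\begin{equation}\label{eq:def}
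\|x\|_{K\m tL}^2:=\inf_v\ \E\Big\|x+\int_0^\infty v_s\,dW_s\Big\|_A^2,
\end{equation}
where $v$ ranges over the square-integrable $\R^n$-valued processes that are predictable for the filtration of the pair $(W,W')$. Our main result is the following.

\begin{main}\label{thm:mean}
Formula \eqref{eq:def} defines a weighted geometric mean. That is, it satisfies {\rm(M1)--(M5)} for all bodies, symmetric or not.
\end{main}

The mean is also continuous, lies between the harmonic and arithmetic means, and agrees with the matrix mean on ellipsoids (Proposition~\ref{prop:more}). Moreover, it places polarity in a semigroup of powers.

\begin{maincor}\label{cor:powers}
For $t\in[-1,1]$ put $K^t:=K^\circ\m{(1+t)/2}K$. Then $K^1=K$, $K^0=\B$, $K^{-1}=K^\circ$, and
\[
(K^s)^t=K^{st},\qquad (aK)^t=a^tK^t,\qquad K^s\m\lambda K^t=K^{(1-\lambda)s+\lambda t}
\]
for $s,t\in[-1,1]$, $a>0$ and $\lambda\in[0,1]$. For $t\geq0$, the map $K\mapsto K^t$ preserves inclusions.
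\end{maincor}

We deduce Theorem~\ref{thm:mean} from a result on families. A Borel map with values in $\KK$ is called \textit{bounded} if all its values lie between two fixed balls $r\B$ and $R\B$, with $r>0$.

\begin{main}\label{thm:families}
Let $D\subset\R^k$ be open and bounded. Every bounded Borel family $(K_w)_{w\in\partial D}$ in $\KK$ has a bounded Borel extension $(K_z)_{z\in\overline D}$, given by \eqref{eq:family} below, with the following properties.
\begin{enumerate}
\item Constant families have constant extensions.
\item Let $T$ be linear and let $u:\partial D\to\R$ be bounded and Borel. If $TK_w\subseteq e^{u(w)}L_w$ on $\partial D$, then $TK_z\subseteq e^{u(z)}L_z$ on $D$, where $u(z)$ is the integral of $u$ against the harmonic measure at $z$.
\item The extension of $(K_w^\circ)$ is $(K_z^\circ)$.
\item If $D'\subseteq D$ is open, the extension of $(K_w)_{w\in\partial D'}$ is $(K_z)_{z\in\overline{D'}}$.
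\end{enumerate}
\end{main}

Our last theorem identifies the mean up to constants. For symmetric $K,L$ and $0<t<1$, the Lions--Peetre norm is given by
\[
\|x\|_{t,2}^2:=\sum_{j\in\mathbb Z}\big(2^{-jt}\kappa_j(x)\big)^2,\qquad
\kappa_j(x):=\min_{x=a+b}\big(\|a\|_K+2^j\|b\|_L\big).
\]

\begin{main}\label{thm:LP}
For $0<t<1$ there is a constant $C_t$, depending only on $t$, such that for all $n$, all symmetric $K,L\in\KK$ and all $x\in\R^n$,
\[
C_t^{-1}\|x\|_{t,2}\leq\|x\|_{K\m tL}\leq3C_t\|x\|_{t,2}.
\]
\end{main}

Thus, in finite dimensions, this classical method can be uniformly renormed so that duality and reiteration become isometric.

The paper is organized as follows. Section~\ref{sec:prelim} collects the tools we need from convex analysis and stochastic calculus. In Section~\ref{sec:random} we define the mean of a random body and prove its duality and homogeneity. Theorem~\ref{thm:families} is proved in Section~\ref{sec:families}, and Theorem~\ref{thm:mean} and Corollary~\ref{cor:powers} in Section~\ref{sec:means}. In Section~\ref{sec:other} we show that the mean solves \eqref{eq:pde} in the viscosity sense, and we prove Theorem~\ref{thm:LP}. Section~\ref{sec:remarks} shows that no weighted geometric mean satisfies a multiplicative Brunn--Minkowski inequality, and closes with some questions.

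\section{Preliminaries}\label{sec:prelim}

We write $h_K=\|\cdot\|_{K^\circ}$ for the support function of $K\in\KK$, and we put $q_K:=\frac12\|\cdot\|_K^2$. The Legendre transform of a function $\Phi$ on a Hilbert space is $\Phi^*(y):=\sup_x(\langle x,y\rangle-\Phi(x))$. The following properties are elementary.
\begin{itemize}
\item[(P1)] The functions $q_K$ are exactly the finite convex functions on $\R^n$ that are positively $2$-homogeneous and positive away from $0$. Also, $K\subseteq L$ if and only if $q_K\geq q_L$.
\item[(P2)] $q_K^*=q_{K^\circ}$.
\item[(P3)] Polarity reverses inclusions, $K^{\circ\circ}=K$, and $K^\circ=K$ only for $K=\B$.
\end{itemize}

\subsection{Convex functionals}
Let $(\Omega,\mathcal F,P)$ be a probability space and let $L^2:=L^2(\Omega;\R^n)$. A \textit{random body} is a measurable map $A:\Omega\to\KK$ such that $r\B\subseteq A\subseteq R\B$ for some constants $r,R>0$. The functional $\Phi_A(X):=\E\,q_A(X)$ is then convex and continuous on $L^2$. Rockafellar's theorem on conjugates of integral functionals \cite{Roc}, together with (P2), gives the following.

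\begin{fact}\label{f:rock}
For every random body $A$, $\Phi_A^*=\Phi_{A^\circ}$.
\end{fact}

We also need a case of the Fenchel--Rockafellar duality theorem \cite[Theorem 1.12]{Br}.

\begin{fact}\label{f:fenchel}
If $\Phi$ is a finite continuous convex function on a Hilbert space and $\mathcal V$ is a closed subspace, then for every $Y$,
\[
\sup_{X\in\mathcal V}\big(\langle X,Y\rangle-\Phi(X)\big)=\inf_{\eta\in\mathcal V^\perp}\Phi^*(Y+\eta).
\]
\end{fact}

\subsection{Wiener space}
Fix $k\geq1$. From here on, $\Omega$ is the space of continuous paths $\omega=(W,W'):[0,\infty)\to\R^k\times\R^k$ starting at $0$. It carries the Wiener measure $P$ and the augmented natural filtration $(\mathcal F_s)$. We put
\[
Z:=W+W',\qquad U:=W-W'.
\]
Then $Z/\sqrt2$ and $U/\sqrt2$ are independent standard Brownian motions.

Let $\HH\subset L^2$ be the closed subspace of all integrals $\int_0^\infty v\,dW$, where $v$ is an $(\mathcal F_s)$-predictable process of $n\times k$ matrices with $\E\int_0^\infty|v|^2ds<\infty$. Define $\HH'$ in the same way, with $dW'$ in place of $dW$. For $X\in L^2$ we write $X_s:=\E[X\mid\mathcal F_s]$. Two symmetries follow from the definitions.
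\begin{itemize}
\item[(W1)] The map $S(W,W'):=(W',W)$ preserves $P$, and composition with $S$ interchanges $\HH$ and $\HH'$.
\item[(W2)] For $c\neq0$, the map $\omega\mapsto c^{-1}\omega(c^2\,\cdot)$ preserves $P$, and composition with it maps $\HH$ onto itself.
\end{itemize}
The next three facts can be found in \cite[Chapters V, VIII and III]{RY}, respectively.

\begin{fact}[It\^o's representation theorem]\label{f:ito}
Every square-integrable functional of a Brownian motion is its expectation plus the stochastic integral of a square-integrable predictable process. In particular, there is an orthogonal decomposition $L^2=\R^n\oplus\HH\oplus\HH'$.
\end{fact}

\begin{fact}[Girsanov's theorem]\label{f:girsanov}
Let $b$ be an $\R^{2k}$-valued predictable process with $\int_0^\infty|b|^2ds<\infty$ almost surely, and let $\rho_s:=\exp\big(\int_0^sb\cdot d\omega-\frac12\int_0^s|b|^2\big)$. If $\E\rho_\infty=1$, then $\rho$ is a uniformly integrable martingale, and $\omega_s-\int_0^sb$ is a Brownian motion under the measure $\rho_\infty P$.
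\end{fact}

\begin{fact}[Strong Markov property]\label{f:markov}
Let $\sigma$ be an almost surely finite stopping time. The path $\theta_\sigma\omega:=\omega(\sigma+\cdot)-\omega(\sigma)$ has law $P$ and is independent of $\mathcal F_\sigma$.
\end{fact}

A path is determined by its part up to $\sigma$ together with $\theta_\sigma\omega$. Hence every integrable random variable can be written as $f(\omega,\theta_\sigma\omega)$, with $f$ measurable for the product of $\mathcal F_\sigma$ and the Borel $\sigma$-algebra. By Fact~\ref{f:markov}, its conditional expectation given $\mathcal F_\sigma$ is $\int f(\omega,\cdot)\,dP$.

\section{The mean of a random convex body}\label{sec:random}

For a random body $A$, define $\G(A)$ and $\G'(A)$ by
\begin{equation}\label{eq:G}
q_{\G(A)}(x):=\inf_{X\in x+\HH}\E\,q_A(X),\qquad
q_{\G'(A)}(x):=\inf_{X\in x+\HH'}\E\,q_A(X).
\end{equation}

\begin{lemma}\label{lem:basic}
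The following hold for $\G$, and likewise for $\G'$.
\begin{enumerate}
\item If $r\B\subseteq A\subseteq R\B$, then $\G(A)$ is a well-defined element of $\KK$ and $r\B\subseteq\G(A)\subseteq R\B$.
\item If $A=K$ is constant, then $\G(A)=K$. For any $A$ and any constant $c>0$, $\G(cA)=c\,\G(A)$.
\item If $T:\R^n\to\R^m$ is linear and $TA\subseteq C$ for a random body $C$ in $\R^m$, then $T\G(A)\subseteq\G(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\HH$ is a linear subspace, the infimum in \eqref{eq:G} is convex and positively $2$-homogeneous in $x$. The choice $X=x$ bounds it above by $|x|^2/(2r^2)$. Every competitor has $\E X=x$, so $\E\,q_A(X)\geq\E|X|^2/(2R^2)\geq|x|^2/(2R^2)$. Now use (P1).

(2) Jensen's inequality gives $\E\,q_K(X)\geq q_K(x)$, with equality for $X=x$. The second assertion follows from $q_{cA}=c^{-2}q_A$.

(3) If $X$ is a competitor for $x$, then $TX$ is a competitor for $Tx$, and $q_C(TX)\leq q_A(X)$.
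\end{proof}

The first identity below is an instance of convex duality in stochastic control, which goes back to Bismut \cite{Bi} and is familiar in quadratic hedging \cite{Sc}. The second is the symmetrization described in the introduction.

\begin{proposition}\label{prop:dual}
Every random body satisfies $\G(A)^\circ=\G'(A^\circ)$. If $A$ is a function of the path $Z$, then $\G(A)^\circ=\G(A^\circ)$.
\end{proposition}

\begin{proof}
Let $\mathcal V:=\R^n\oplus\HH$, so that $\mathcal V^\perp=\HH'$ by Fact~\ref{f:ito}. For $y\in\R^n$ and $X\in x+\HH$ we have $\E\langle X,y\rangle=\langle x,y\rangle$. Hence, by Facts~\ref{f:fenchel} and~\ref{f:rock},
\[
q_{\G(A)}^*(y)=\sup_{X\in\mathcal V}\big(\E\langle X,y\rangle-\Phi_A(X)\big)
=\inf_{\eta\in\HH'}\Phi_{A^\circ}(y+\eta)=q_{\G'(A^\circ)}(y).
\]
By (P2), this is the first identity. Next, (W1) gives $\G'(A^\circ)=\G(A^\circ\circ S)$. Since $Z\circ S=Z$, we have $A^\circ\circ S=A^\circ$ whenever $A$ is a function of $Z$.
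\end{proof}

\begin{remark}\label{rem:idea}\rm
The same computation applies to any closed subspace of mean-zero variables in place of $\HH$. The zero subspace yields the body with squared gauge $\E\|\cdot\|_A^2$. The space of all mean-zero variables yields the body with squared support function $\E h_A^2$. These are the quadratic harmonic and arithmetic averages of $A$, and each is the polar conjugate of the other. The operation $\G$ uses the arithmetic one on the increments of $W$ and the harmonic one on the increments of $W'$.
\end{remark}

The next result shows that this mixture is a geometric average.

\begin{proposition}\label{prop:scale}
Let $A$ be a random body and $u$ a bounded real random variable, both functions of $Z$. Then $\G(e^uA)=e^{\E u}\,\G(A)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(2), we may assume that $\E u=0$. It suffices to show that
\begin{equation}\label{eq:half}
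\G(A)\subseteq\G(e^{-u}A)
\end{equation}
for all such pairs $(A,u)$. Indeed, applying this to $(A,-u)$ and to $(e^uA,u)$ gives the two required inclusions.

By Fact~\ref{f:ito}, $u=\int_0^\infty a\cdot dZ$, where $a$ is square-integrable and predictable for the filtration of $Z$. Put
\[
M_s:=\int_0^sa\cdot dW,\qquad M'_s:=\int_0^sa\cdot dW',\qquad V_s:=\int_0^s|a|^2,
\]
\[
\rho_s:=\exp(2M_s-2M'_s-4V_s),\qquad N_s:=\exp(-2M_s+2V_s).
\]
The martingale $u_s:=M_s+M'_s=\E[u\mid\mathcal F_s]$ is bounded by $\|u\|_\infty$, and
\begin{equation}\label{eq:rhoN}
\rho_sN_s^2=e^{-2u_s}\qquad(0\leq s\leq\infty).
\end{equation}

Since $U$ is independent of $Z$, the variable $M_\infty-M'_\infty=\int_0^\infty a\cdot dU$ is, conditionally on $Z$, a centered Gaussian of variance $2V_\infty$. Therefore $\E\rho_\infty=1$. The measure $Q:=\rho_\infty P$ is equivalent to $P$, and by Fact~\ref{f:girsanov} the processes
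\[
\widetilde W_s:=W_s-2\int_0^sa,\qquad \widetilde W'_s:=W'_s+2\int_0^sa
\]
are independent Brownian motions under $Q$. Their sum is again $Z$. As $a$ is determined by the past of $Z$, they generate the filtration $(\mathcal F_s)$. Since $e^{-u}A$ is a function of $Z$, we may thus compute $\G(e^{-u}A)$ with $(Q,\widetilde W,\widetilde W')$ in place of $(P,W,W')$.

Let $X=x+\int_0^\infty v\,dW\in x+\HH$, and put $Y_s:=N_sX_s$. It\^o's formula gives $dN=-2N\,a\cdot d\widetilde W$, and hence
\[
dY=Nv\,dW-2Y\,(a\cdot d\widetilde W)-2Nva\,ds=(Nv-2Ya^\top)\,d\widetilde W.
\]
For every bounded stopping time $\sigma$, equation \eqref{eq:rhoN} yields
\[
\E_Q|Y_\sigma|^2=\E\big(\rho_\sigma N_\sigma^2|X_\sigma|^2\big)\leq e^{2\|u\|_\infty}\,\E|X|^2.
\]
By localization and It\^o's isometry, the integrand $Nv-2Ya^\top$ is square-integrable under $Q$. Since $Y_0=x$, the variable $Y_\infty=N_\infty X$ is a competitor for $x$ under $Q$. Using $N_\infty>0$ and \eqref{eq:rhoN}, we get
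\[
q_{\G(e^{-u}A)}(x)\leq\E_Q\big(e^{2u}q_A(N_\infty X)\big)
=\E\big(\rho_\infty N_\infty^2e^{2u}q_A(X)\big)=\E\,q_A(X).
\]
Taking the infimum over $X$ proves \eqref{eq:half}.
\end{proof}

\section{Interpolation of families of convex bodies}\label{sec:families}

Fix $D$ and $(K_w)_{w\in\partial D}$ as in Theorem~\ref{thm:families}. For $z\in\overline D$, let $\tau_z:=\inf\{s\geq0:z+Z_s\notin D\}$. This stopping time has finite expectation because $D$ is bounded. We define
\begin{equation}\label{eq:family}
A_z:=K_{z+Z_{\tau_z}},\qquad K_z:=\G(A_z).
\end{equation}
On $\partial D$ we have $\tau_z=0$, so this is a bounded extension of the given family by Lemma~\ref{lem:basic}.

The extension is Borel. Indeed, $\tau_z(\omega)$ is lower semicontinuous in $(z,\omega)$, so $A_z(\omega)$ is jointly measurable. The infimum defining $q_{K_z}(x)$ can be taken over a countable dense subset of $x+\HH$. By Fubini's theorem it is a Borel function of $z$, and the maps $K\mapsto q_K(x)$ generate the Borel sets of $\KK$.

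\begin{lemma}\label{lem:cond}
Let $\sigma$ be an almost surely finite stopping time, let $X\in x+\HH$, and write $X=f(\omega,\theta_\sigma\omega)$ as in Section~\ref{sec:prelim}. Then $X_\sigma\in x+\HH$, and $f(\omega,\cdot)\in X_\sigma(\omega)+\HH$ for almost every $\omega$.
\end{lemma}

\begin{proof}
The first assertion follows by stopping the integrand at $\sigma$. By Fact~\ref{f:markov}, for almost every $\omega$ the function $f(\omega,\cdot)$ lies in $L^2$ and has mean $X_\sigma(\omega)$. In view of Fact~\ref{f:ito}, it remains to show that it is orthogonal to $\HH'$.

Let $\eta=\int_0^\infty v\,dW'\in\HH'$ and $E\in\mathcal F_\sigma$. Then
\[
1_E\,(\eta\circ\theta_\sigma)=\int_0^\infty1_E1_{\{s>\sigma\}}\,v_{s-\sigma}(\theta_\sigma\omega)\,dW'_s\in\HH'.
\]
This is clear for elementary $v$, and follows in general from It\^o's isometry. Since $X\perp\HH'$, we obtain
\[
0=\E\big(1_E\langle X,\eta\circ\theta_\sigma\rangle\big)=\int_E\langle f(\omega,\cdot),\eta\rangle_{L^2}\,dP(\omega).
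\]
The last integrand is $\mathcal F_\sigma$-measurable and $E$ is arbitrary, so it vanishes almost surely. To finish, let $\eta$ run through a countable dense subset of $\HH'$.
\end{proof}

We now prove a dynamic programming principle. Conditioning gives one inclusion, and polarity turns it into the other.

\begin{proposition}\label{prop:tower}
Let $z\in\overline D$, let $\sigma\leq\tau_z$ be a stopping time, and consider the random body $C:=K_{z+Z_\sigma}$. Then
\begin{equation}\label{eq:dpp}
\E\,q_{A_z}(X)\geq\E\,q_C(X_\sigma)\qquad\text{for all }X\in\R^n\oplus\HH,
\end{equation}
and $K_z=\G(C)$.
\end{proposition}

\begin{proof}
Put $w(\omega):=z+Z_\sigma(\omega)\in\overline D$. As $\sigma\leq\tau_z$, we have $A_z(\omega)=A_{w(\omega)}(\theta_\sigma\omega)$. By Lemma~\ref{lem:cond} and the definition of $K_w$,
\[
\E[q_{A_z}(X)\mid\mathcal F_\sigma](\omega)=\Phi_{A_{w(\omega)}}\big(f(\omega,\cdot)\big)\geq q_{K_{w(\omega)}}\big(X_\sigma(\omega)\big)
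\]
almost surely. Integration gives \eqref{eq:dpp}. If $X\in x+\HH$, then $X_\sigma\in x+\HH$, so the right side of \eqref{eq:dpp} is at least $q_{\G(C)}(x)$. Hence $K_z\subseteq\G(C)$.

By Proposition~\ref{prop:dual}, $K_w^\circ=\G'(A_w^\circ)$ for every $w\in\overline D$. We can therefore repeat the argument for the polar family, with the roles of $W$ and $W'$ interchanged. This gives
\[
K_z^\circ\subseteq\G'(C^\circ)=\G(C)^\circ,
\]
and so $\G(C)\subseteq K_z$ by (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Each $A_z$ is a function of $Z$, and the law of $z+Z_{\tau_z}$ is the harmonic measure at $z$. Part (1) is Lemma~\ref{lem:basic}(2). Part (2) follows from Lemma~\ref{lem:basic}(3) and Proposition~\ref{prop:scale}. Part (3) is Proposition~\ref{prop:dual}. For (4), apply Proposition~\ref{prop:tower} with $\sigma$ the exit time of $z+Z$ from $D'$.
\end{proof}

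\section{Weighted means and powers on $\KK$}\label{sec:means}

In the rest of the paper, $k=1$, $D=(0,1)$, $K_0=K$ and $K_1=L$. Then \eqref{eq:def} says that $K\m tL=K_t$.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The first identity in (M1) is the boundary condition, and the second is Theorem~\ref{thm:families}(1). The process $t+Z$ exits at $0$ exactly when $1-t-Z$ exits at $1$, so the third identity follows from (W2) with $c=-1$.

The process $t+Z$ exits at $1$ with probability $t$. Hence (M2) follows from Proposition~\ref{prop:scale}. Conditions (M3) and (M4) follow from parts (2) and (3) of Theorem~\ref{thm:families}.

To prove (M5) we may assume, by (M1), that $r<s$. Put $z:=(1-t)r+ts$. By Theorem~\ref{thm:families}(4), $K_z=\G(C)$, where $C$ is $K_r$ or $K_s$ according as $z+Z$ leaves $(r,s)$ at $r$ or at $s$. Equivalently, $C$ is $K_r$ or $K_s$ according as $t+Z/(s-r)$ leaves $(0,1)$ at $0$ or at $1$. By (W2) with $c=s-r$, we conclude that $\G(C)=K_r\m tK_s$.
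\end{proof}

Below, $K+_2K'$ denotes the body with squared support function $h_K^2+h_{K'}^2$.

\begin{proposition}\label{prop:more}
The mean has the following further properties.
\begin{enumerate}
\item The map $(K,L,t)\mapsto K\m tL$ is continuous for the Hausdorff metric.
\item $h_{K\m tL}\leq h_K^{1-t}h_L^t$, and
\[
\big((1-t)K^\circ+tL^\circ\big)^\circ\subseteq K\m tL\subseteq(1-t)K+tL.
\]
\item $K\m{1/2}K^\circ=\B$.
\item If $K$ and $L$ are centered ellipsoids with semiaxes $a_i$ and $b_i$ along the same axes, then $K\m tL$ is the ellipsoid with semiaxes $a_i^{1-t}b_i^t$.
\item $(K+_2K')\m t(L+_2L')\supseteq(K\m tL)+_2(K'\m tL')$.
\end{enumerate}
Parts {\rm(1)--(4)} hold for every weighted geometric mean.
\end{proposition}

\begin{proof}
(1) The metric $d(K,L):=\min\{\lambda\geq0:e^{-\lambda}L\subseteq K\subseteq e^\lambda L\}$ induces the Hausdorff topology on $\KK$. By (M2) and (M3),
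\[
d(K\m tL,K'\m tL')\leq(1-t)\,d(K,K')+t\,d(L,L').
\]
For $r<s$, (M5) gives $K_r=K\m{r/s}K_s$. Therefore
\[
d(K_r,K_s)\leq(1-r/s)\,d(K,K_s)\leq(s-r)\,d(K,L).
\]

(2) Let $y\neq0$, $T:=\langle\cdot,y\rangle$ and $I:=[-c,1]$. For large $c$ we have $TK\subseteq h_K(y)I$ and $TL\subseteq h_L(y)I$. By (M1)--(M3), $T(K\m tL)\subseteq h_K(y)^{1-t}h_L(y)^tI$. This proves the inequality, which implies the right inclusion. The left inclusion follows from the right one by (M4).

(3) By (M1) and (M4), this body equals its polar.

(4) The diagonal map $T$ with entries $(a_ib_i)^{-1/2}$ satisfies $TL=(TK)^\circ$. Hence $K\m{1/2}L=T^{-1}\B$ by (3) and (M3), which is the case $t=\frac12$. Condition (M5) then gives all dyadic $t$, and (1) gives the rest.

(5) By (M4), $\frac12h_{K\m tL}^2(y)$ is the infimum of $\frac12\E h_A^2(Y)$ over $Y\in y+\HH$, with $A$ as in \eqref{eq:def}. The infimum of a sum is at least the sum of the infima.
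\end{proof}

Any two centered ellipsoids can be brought to the position in (4) by a linear map, so (4) determines the mean on all such pairs.

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The values at $t=\pm1$ come from (M1), and the value at $0$ from Proposition~\ref{prop:more}(3). The formula for $(aK)^t$ follows from (M2), and the formula for $K^s\m\lambda K^t$ is (M5). By (M1) and (M4), $(K^s)^\circ=K^{-s}$. Thus
\[
(K^s)^t=K^{-s}\m{(1+t)/2}K^s=K^{st}.
\]
Finally, for $t\geq0$ we have $K^t=\B\m tK$, which is monotone in $K$ by (M3).
\end{proof}

\section{The interpolation equation and the real method}\label{sec:other}

For a $C^2$ function $\varphi(t,x)$, consider the symmetric matrix
\[
\mathsf M[\varphi]:=\begin{pmatrix}2\partial_t^2\varphi&(\nabla_x\partial_t\varphi)^\top\\ \nabla_x\partial_t\varphi&\nabla_x^2\varphi\end{pmatrix}.
\]
Where $\nabla_x^2\varphi$ is positive-definite, taking the Schur complement shows that \eqref{eq:pde} is equivalent to $\lambda_{\min}(\mathsf M[\varphi])=0$. In this form the equation has a viscosity meaning.

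\begin{proposition}
Let $F(t,x):=q_{K\m tL}(x)$, let $p=(t,x)\in(0,1)\times\R^n$, and let $\varphi$ be a $C^2$ function with $\varphi(p)=F(p)$.
\begin{enumerate}
\item If $\varphi\geq F$ near $p$, then $\lambda_{\min}(\mathsf M[\varphi](p))\geq0$.
\item If $\varphi\leq F$ near $p$, then $\lambda_{\min}(\mathsf M[\varphi](p))\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a predictable $v$, let $p_s:=(t+Z_s,\,x+\int_0^sv\,dW)$. Let $\sigma$ be the exit time of $p_s$ from the ball of a small radius $r$ about $p$, so that $0<\sigma\leq\tau_t$. By It\^o's formula, the drift of $\varphi(p_s)$ is $\frac12\langle\mathsf M[\varphi](p_s)(1,v_s),(1,v_s)\rangle$.

(1) If the conclusion fails, there is a constant vector $v$ for which this drift is negative on a small ball. Since $vW_\sigma\in\HH$, Proposition~\ref{prop:tower} gives
\[
F(p)\leq\E F(p_\sigma)\leq\E\varphi(p_\sigma)<\varphi(p),
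\]
a contradiction.

(2) If the conclusion fails, choose $c,r>0$ such that, on the closed ball of radius $r$, we have $\varphi\leq F$ and the function $\psi:=\varphi-c|\cdot-p|^2$ satisfies $\mathsf M[\psi]\geq0$. For every $X=x+\int_0^\infty v\,dW$ in $x+\HH$, inequality \eqref{eq:dpp} gives
\[
\E\,q_{A_t}(X)\geq\E F(p_\sigma)\geq\E\psi(p_\sigma)+cr^2\geq F(p)+cr^2.
\]
This is impossible, since the infimum of the left side is $F(p)$.
\end{proof}

We turn to Theorem~\ref{thm:LP}. Fix $0<t<1$ and put
\[
\delta:=\min\{t,1-t\},\qquad C_t^2:=2\sum_{m\in\mathbb Z}2^{-\delta|m|}.
\]

\begin{lemma}\label{lem:J}
Let $(x_j)_{j\in\mathbb Z}$ be a finitely supported sequence in $\R^n$, and let $c_j:=2^{-jt}\max\{\|x_j\|_K,2^j\|x_j\|_L\}$. Then
\[
\Big\|\sum_jx_j\Big\|_{K\m tL}^2\leq C_t^2\sum_jc_j^2.
\]
\end{lemma}

\begin{proof}
Write $\tau:=\tau_t$ and $\lambda_j:=j\log2$, and set
\[
N_j:=\exp(2\lambda_jW_\tau-2\lambda_j^2\tau),\qquad
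\phi_j:=e^{-\lambda_jZ_\tau}N_j=\exp(\lambda_jU_\tau-2\lambda_j^2\tau).
\]
Conditionally on $Z$, the variable $U_\tau$ is a centered Gaussian of variance $2\tau$. Hence
\begin{equation}\label{eq:gram}
\E\phi_i\phi_j=\E\exp\big(-(\lambda_i-\lambda_j)^2\tau\big).
\end{equation}
The same computation applies with $\min\{s,\tau\}$ in place of $\tau$. Taking $i=j$ and using $|Z|\leq1$ up to time $\tau$, we see that the stopped exponential martingale with terminal value $N_j$ is bounded in $L^2$. Thus $N_jx_j\in x_j+\HH$.

For real $\mu$, the process $e^{-\mu^2s}\cosh(\mu Z_s)$ is a martingale, bounded up to time $\tau$. Since $|Z_\tau|\geq\delta$, it follows that $\E e^{-\mu^2\tau}\leq1/\cosh(\mu\delta)$. So \eqref{eq:gram} gives $\E\phi_i\phi_j\leq2\cdot2^{-\delta|i-j|}$.

For both possible values $Z_\tau=-t$ and $Z_\tau=1-t$, we have $\|x_j\|_{A_t}\leq e^{-\lambda_jZ_\tau}c_j$. Using the competitor $\sum_jN_jx_j$, we conclude that
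\[
\Big\|\sum_jx_j\Big\|_{K\m tL}^2\leq\E\Big(\sum_jc_j\phi_j\Big)^2\leq2\sum_{i,j}2^{-\delta|i-j|}c_ic_j\leq C_t^2\sum_jc_j^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
For the upper bound we use the standard decomposition from \cite[Lemma 3.3.2]{BL}. Let $x=a_j+b_j$ attain $\kappa_j(x)$, and put $x_j:=a_j-a_{j-1}=b_{j-1}-b_j$. Since $\kappa_{j-1}\leq\kappa_j$,
\[
\max\{\|x_j\|_K,2^j\|x_j\|_L\}\leq3\kappa_j(x).
\]
Also $\kappa_j(x)\leq\min\{\|x\|_K,2^j\|x\|_L\}$, so $a_j\to0$ as $j\to-\infty$ and $b_j\to0$ as $j\to\infty$. Hence $x=\sum_jx_j$, and Lemma~\ref{lem:J}, applied to the partial sums, gives $\|x\|_{K\m tL}\leq3C_t\|x\|_{t,2}$.

For the lower bound, note that the norm dual to $\kappa_j$ is $\max\{\|\cdot\|_{K^\circ},2^{-j}\|\cdot\|_{L^\circ}\}$. Choose $y_j$ in its unit ball with $\langle x,y_j\rangle=\kappa_j(x)$. Put $\beta_j:=2^{-jt}\kappa_j(x)$ and $y:=\sum_{|j|\leq m}2^{-jt}\beta_jy_j$. Apply Lemma~\ref{lem:J} to the pair $K^\circ,L^\circ$, giving the index $-j$ to the $j$-th summand of $y$. Together with (M4), this yields
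\[
\sum_{|j|\leq m}\beta_j^2=\langle x,y\rangle\leq\|x\|_{K\m tL}\,\|y\|_{K^\circ\m tL^\circ}
\leq C_t\|x\|_{K\m tL}\Big(\sum_{|j|\leq m}\beta_j^2\Big)^{1/2}.
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Final remarks and questions}\label{sec:remarks}

Cordero-Erausquin \cite{Co} showed that volume is log-concave along complex interpolation. A real analogue would be attractive: by Proposition~\ref{prop:more}, it would imply both the Blaschke--Santal\'o inequality and the logarithmic Brunn--Minkowski inequality of \cite{BLYZ} for symmetric bodies. However, this property cannot be added to (M1)--(M5). The obstruction is of the same kind as the failure of the Riesz--Thorin theorem with constant one over the real scalars.

\begin{proposition}
Let $n\geq2$, and let $G$ be a binary operation on the symmetric bodies in $\KK$ that is monotone, commutes with polarity, and satisfies $h_{G(K,L)}^2\leq h_Kh_L$. Then there are parallelotopes $K$ and $L$ with
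\[
\operatorname{vol}(G(K,L))^2<\operatorname{vol}(K)\operatorname{vol}(L).
\]
In particular, this holds at $t=\frac12$ for every weighted geometric mean.
\end{proposition}

\begin{proof}
Suppose that no such pair exists. For a basis $v=(v_i)$ and $\alpha\in(0,\infty)^n$, let $P_v(\alpha):=\sum_i\alpha_i[-v_i,v_i]$. Products and square roots of weights will be taken coordinatewise. Evaluating support functions on the dual basis and its negative gives $G(P_v(\alpha),P_v(\alpha'))\subseteq P_v(\sqrt{\alpha\alpha'})$. Comparison of volumes then forces
\begin{equation}\label{eq:boxes}
G\big(P_v(\alpha),P_v(\alpha')\big)=P_v(\sqrt{\alpha\alpha'}).
\end{equation}

Let $e$ be the standard basis, let $w:=(e_1+e_2,e_1-e_2,e_3,\dots,e_n)$, and put
\[
f(\alpha,\beta):=\max\{\langle x,y\rangle:x\in P_e(\alpha),\ y\in P_w(\beta)\}.
\]
For $c>0$, we have $f(\alpha,\beta)\leq c$ if and only if $P_e(\alpha)\subseteq P_w(\beta/c)^\circ$. Monotonicity, polarity and \eqref{eq:boxes} therefore imply
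\[
f\big(\sqrt{\alpha\alpha'},\sqrt{\beta\beta'}\big)^2\leq f(\alpha,\beta)\,f(\alpha',\beta').
\]
By continuity, this also holds for nonnegative weights. If $\alpha=\beta=(1,s,0,\dots,0)$ with $0<s\leq1$, then
\[
f(\alpha,\beta)=\max_{\varepsilon_i,\eta_j=\pm1}\big(\varepsilon_1\eta_1+s\varepsilon_1\eta_2+s\varepsilon_2\eta_1-s^2\varepsilon_2\eta_2\big)=1+2s-s^2,
\]
because an odd number of the four terms is negative. Taking $s=1$ and $s'=\frac14$ gives $\frac{49}{16}\leq2\cdot\frac{23}{16}$, which is false.
\end{proof}

Our results concern finite dimensions. Formula \eqref{eq:def} also makes sense for two norms on an arbitrary real vector space, if each integrand is required to take values in a finite-dimensional subspace. The proof of Proposition~\ref{prop:dual} does not extend directly to that setting.

\medskip
\noindent\textbf{Question 1.} For which couples of real Banach spaces does the duality theorem remain isometric?

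\medskip
We have proved existence, and we make no claim of uniqueness.

\medskip
\noindent\textbf{Question 2.} Is \eqref{eq:def} the only weighted geometric mean that satisfies Proposition~\ref{prop:more}(5)?

\end{document}
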